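\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{rrule}{Reduction Rule}
\newenvironment{claimproof}{\par\noindent\emph{Proof of the claim.} }{\hfill$\vartriangleleft$\par\medskip}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\anc}{anc}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\hub}{hub}
\DeclareMathOperator{\poly}{poly}

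\title{On Optimal Kernels for \textsc{$d$-Path Vertex Cover}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{$d$-Path Vertex Cover} problem ($d$-PVC) asks whether at most $k$ vertices can be deleted from a graph so that no path on $d$ vertices remains. Červený, Choudhary, and Suchý gave kernels with $\bigo(k^2)$ edges for $d\in\{4,5\}$ and with $\bigo(k^4d^{2d+9})$ edges for general $d$. They asked whether a quadratic kernel exists for every $d$. We determine the optimal exponent of $k$ for all $d$. We give a kernel with $\bigo(k^2)$ vertices and edges for $d\le 7$ and a kernel with $d^{\bigo(d)}k^3$ vertices and edges for general $d$. For every $d\ge 8$ and $\varepsilon>0$, we show that there is no kernel with $\bigo(k^{3-\varepsilon})$ edges unless coNP $\subseteq$ NP/poly.
\end{abstract}

\section{Introduction}\label{sec:intro}

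Many graph problems ask for a small set of vertices whose removal destroys all copies of a fixed pattern. In \textsc{$d$-Path Vertex Cover} ($d$-PVC), introduced by Brešar et al.~\cite{BKKS}, the pattern is a path on $d$ vertices, induced or not. The case $d=2$ is \textsc{Vertex Cover}, and NP-completeness for each $d\ge2$ follows from the theorem of Lewis and Yannakakis~\cite{LY}.

For fixed $d$, Lee~\cite{Lee} gave a polynomial-time $\bigo(\log d)$-approximation. With the solution size $k$ as the parameter, branching on the vertices of a path solves the problem in time $d^kn^{\bigo(1)}$, and Červený and Suchý~\cite{CS} obtained faster algorithms for small $d$. The survey of Tu~\cite{Tu} covers further algorithmic work.

Our subject is the size of kernels. Treating the paths as the sets of a \textsc{$d$-Hitting Set} instance yields a kernel with $\bigo(k^d)$ edges for fixed $d$, see Fafianie and Kratsch~\cite{FK}. Sheng and Xiao~\cite{SX} recently gave a randomized kernel for \textsc{$d$-Hitting Set} with a near-linear number of elements. Its output is no longer an instance of $d$-PVC, and its bound on the number of sets still exceeds $k^d$.

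On the negative side, Dell and van Melkebeek~\cite{DvM} ruled out kernels with $\bigo(k^{2-\varepsilon})$ edges for \textsc{Vertex Cover} unless coNP $\subseteq$ NP/poly, and the bound carries over to every $d\ge2$~\cite{CCS}. To our knowledge, no stronger bound was known for any $d$.

For $d=2$ and $d=3$ there are kernels with $\bigo(k)$ vertices~\cite{NT,XK}. The closest work to ours is that of Červený, Choudhary, and Suchý~\cite{CCS}. They gave kernels with $\bigo(k^2)$ edges for $d\in\{4,5\}$ and, building on the kernel of Dell and Marx~\cite{DM} for packing paths, a kernel with $\bigo(k^4d^{2d+9})$ edges for $d\ge6$. They asked whether $\bigo(k^2)$ edges suffice for every $d$. A cubic bound was announced in the abstract of a 2021 talk~\cite{Talk}, but we know of no proof of it. The published paper states the quartic bound, which is also the one quoted in 2026 by Koana and Kumabe~\cite{KK}.

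\paragraph*{Our contribution.}
We give a kernel with $d^{\bigo(d)}k^3$ edges for every $d$ (Theorem~\ref{thm:cubic}) and extend the quadratic bound to $d=6$ and $d=7$ (Theorem~\ref{thm:quadratic}). We also prove that for $d\ge8$ no kernel has $\bigo(k^{3-\varepsilon})$ edges unless coNP $\subseteq$ NP/poly (Theorem~\ref{thm:lower}). Under this assumption, the question of~\cite{CCS} has a negative answer, and the optimal exponent is $2$ for $2\le d\le7$ and $3$ for $d\ge8$. Along the way we obtain a kernel with $2^{\bigo(d)}k^4$ edges, which confirms the expectation in~\cite{CCS} that representative sets make the dependence on $d$ single-exponential.

Depth-first search forests, requests, and the marking of paths below a set of ancestors are taken from~\cite{DM,CCS}. The main new ingredients are the counting argument of Lemma~\ref{lem:key}, the degree reduction for $d\le7$, and the composition of Section~\ref{sec:lower}.

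\section{Preliminaries}\label{sec:prelims}

Our terminology for parameterized complexity follows Cygan et al.~\cite{book}. Graphs are finite, simple, and undirected. For $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$, $G\setminus X$ for $G[V(G)\setminus X]$, and $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. We let $[i]=\{1,\dots,i\}$.

A \emph{$d$-path} is a path with $d$ vertices, and a graph is \emph{$P_d$-free} if it has no $d$-path as a subgraph. A \emph{solution} for $G$ is a set $S\subseteq V(G)$, of any size, such that $G\setminus S$ is $P_d$-free.

\medskip\noindent
\begin{tabularx}{\textwidth}{|l|X|}
\hline
\multicolumn{2}{|l|}{\textsc{$d$-Path Vertex Cover}, $d$-PVC}\\\hline
\textsc{Input}: & A graph $G$ and an integer $k\ge0$.\\
\textsc{Question}: & Is there a solution for $G$ of size at most $k$?\\\hline
\end{tabularx}
\medskip

Throughout, $d\ge2$ is a constant. The degree of a polynomial running time may depend on $d$.

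\begin{proposition}\label{prop:greedy}
In polynomial time we can either decide $(G,k)$ or find a solution $M$ for $G$ with $1\le|M|\le dk$.
\end{proposition}
\begin{proof}
Greedily find a maximal family of vertex-disjoint $d$-paths. If it is empty, the answer is YES. If it has more than $k$ members, the answer is NO. Otherwise let $M$ be the set of its vertices.
\end{proof}

We use two standard tools.

\begin{lemma}[Expansion Lemma; Thomassé~\cite{Tho}, Fomin et al.~\cite{FLMPS}]\label{lem:expansion}
Consider a bipartite graph with nonempty sides $A$ and $B$ in which every vertex of $B$ has a neighbor, and an integer $q\ge1$ with $|B|\ge q|A|$. In polynomial time one can find nonempty sets $A'\subseteq A$ and $B'\subseteq B$ with $N(B')\subseteq A'$, and assign to each vertex of $A'$ a set of $q$ of its neighbors in $B'$, so that the assigned sets are pairwise disjoint.
\end{lemma}

A subfamily $\A'$ of a set family $\A$ is \emph{$r$-representative} if every set of size at most $r$ that is disjoint from some member of $\A$ is also disjoint from some member of $\A'$.

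\begin{lemma}[Bollobás~\cite{Bol}; Fomin et al.~\cite{FLPS}]\label{lem:rep}
Every family of sets of size $l$ has an $r$-representative subfamily with at most $\binom{l+r}{l}$ members. For fixed $l$ and $r$, it can be found in polynomial time.
\end{lemma}

\section{A General Reduction Rule}\label{sec:general}

This section develops a rule shared by all our kernels. Let $M$ be the set from Proposition~\ref{prop:greedy} and let $\F$ be a depth-first search forest of $G\setminus M$. For a vertex $y$ of $\F$, let $\anc(y)$ and $\sub(y)$ be its sets of ancestors and descendants, both including $y$. The \emph{depth} of $y$ is $|\anc(y)|$.

A set $Y\subseteq V(\F)$ is \emph{closed} if $\anc(y)\subseteq Y$ for all $y\in Y$. A \emph{branch} of a closed set $Y$ is a set $\sub(r)$, where $r\notin Y$ is a root of $\F$ or has its parent in $Y$. We call $r$ the \emph{root} of the branch, and the parent of $r$, if it exists, the \emph{parent} of the branch. To \emph{open} the branch is to add $r$ to $Y$. This keeps $Y$ closed and replaces the branch with the subtrees of the children of $r$.

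\begin{observation}\label{obs:forest}
Let $Y$ be closed.
\begin{enumerate}[(a)]
\item All depths are at most $d-1$, and $G[Y]$ has at most $d|Y|$ edges.
\item The branches are the vertex sets of the connected components of $G\setminus(M\cup Y)$.
\item A branch $C$ with parent $y$ has $N(C)\subseteq M\cup\anc(y)$. A branch $C$ without a parent has $N(C)\subseteq M$.
\end{enumerate}
\end{observation}
\begin{proof}
The set $\anc(y)$ spans a path in the $P_d$-free graph $G\setminus M$. The rest follows because every edge of $G\setminus M$ joins a vertex to one of its ancestors.
\end{proof}

A \emph{request} is a pair $\varrho=(f,l)$, where $f$ is a set of one or two vertices and $l\in[d-1]$. It is an \emph{$X$-request} if $f\subseteq X$, and it \emph{avoids} $S$ if $f\cap S=\emptyset$. There are at most $d|X|^2$ $X$-requests. A \emph{$\varrho$-path} is a path that has each vertex of $f$ as an endpoint and has exactly $l$ other vertices, which form its \emph{interior}. (In~\cite{CCS}, $l$ counts edges instead.) A set $C$ disjoint from $f$ \emph{satisfies} $\varrho$ if it contains the interior of a $\varrho$-path.

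We say that $\varrho$ is \emph{saturated} in a graph $H$ if $H$ contains $d$ paths, pairwise disjoint outside $f$, each of which has the vertices of $f$ as endpoints and has \emph{at least} $l$ other vertices. Allowing longer paths will be essential in Section~\ref{sec:cubic}.

Let $P$ be a $d$-path that meets a set $T$. A \emph{$T$-segment} of $P$ is a maximal subpath without vertices of $T$, extended by its one or two neighbors on $P$. It is a $\varrho$-path for a unique $T$-request $\varrho$, which we call its request.

\begin{observation}\label{obs:reroute}
Let $P'$ be a $T$-segment of a $d$-path $P$ whose request is saturated in a graph $H$. Then there is a $d$-path with all edges in $(E(P)\setminus E(P'))\cup E(H)$.
\end{observation}
\begin{proof}
Let $(f,l)$ be the request. At most $d-1$ vertices of $P$ lie outside $f$, so one of the $d$ saturating paths meets $P$ only in $f$. Substituting it for $P'$ gives a path with at least $d$ vertices.
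\end{proof}

\begin{lemma}\label{lem:restore}
Let $H$ and $G'$ be graphs and let $T\subseteq V(G')$. Suppose that $H$ and $G'\setminus T$ are $P_d$-free and that $G'[T]$ is a subgraph of $H$. If every $T$-request satisfied in $G'$ by $V(G')\setminus T$ is saturated in $H$, then $G'$ is $P_d$-free.
\end{lemma}
\begin{proof}
After renaming, we may assume that no vertex of $G'\setminus T$ belongs to $H$. Suppose that $H\cup G'$ has a $d$-path, and choose one with the fewest edges outside $H$. It lies neither in $H$ nor in $G'\setminus T$, so it has a $V(H)$-segment. No edge of this segment is in $H$, and its request is a $T$-request satisfied by $V(G')\setminus T$. Observation~\ref{obs:reroute} gives a $d$-path with fewer edges outside $H$, a contradiction.
\end{proof}

Adding a \emph{bundle} for $\varrho$ means adding $d+2$ $\varrho$-paths whose interiors are pairwise disjoint and consist of new vertices. Given a closed set $Y$, an $M$-request is \emph{live} if some branch satisfies it. Let $G^+$ be obtained from $G$ by adding a bundle for every live request. We call $Y$ \emph{safe} if $(G,k)$ and $(G^+,k)$ are equivalent. Since $G$ is a subgraph of $G^+$, this only requires that $(G^+,k)$ is a YES instance whenever $(G,k)$ is.

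\begin{observation}\label{obs:bundle}
Let $H$ be a $P_d$-free graph.
\begin{enumerate}[(a)]
\item Adding a bundle for a request saturated in $H$ keeps the graph $P_d$-free.
\item Let $S\subseteq V(G)$. If $G\setminus S$ is a subgraph of $H$ and every live request avoiding $S$ is saturated in $H$, then $S$ is a solution for $G^+$.
\end{enumerate}
\end{observation}
\begin{proof}
The new vertices of a bundle for $(f,l)$ induce a $P_d$-free graph. Among requests on the old vertices, they satisfy only $(f,l)$ and the requests $(\{u\},l')$ with $u\in f$ and $l'\le l$. All of these are saturated if $(f,l)$ is saturated, and live if $(f,l)$ is live. Apply Lemma~\ref{lem:restore}, with $T=V(H)$ for (a), and with $G'=G^+\setminus S$ and $T=V(G)\setminus S$ for (b).
\end{proof}

For $y\in Y$, let $U_y$ be the union of the branches with parent $y$.

\begin{rrule}\label{rule:mark}
Let $Y$ be a safe closed set. Mark the following vertices and edges of $G^+$.
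\begin{enumerate}[(i)]
\item Mark $G[M\cup Y]$ and all bundles.
\item For every $y\in Y$ and every $(M\cup\anc(y))$-request $\varrho=(f,l)$ with $f\not\subseteq M$, consider the family of interiors of $\varrho$-paths that are contained in $U_y$. Compute a $2d$-representative subfamily by Lemma~\ref{lem:rep}, and mark one $\varrho$-path for each of its members.
\end{enumerate}
Replace $G$ by the marked subgraph $\widehat G$.
\end{rrule}

\begin{proof}[Proof of Correctness]
As $Y$ is safe and $\widehat G$ is a subgraph of $G^+$, it suffices to show that a minimum solution $S$ for $\widehat G$ is a solution for $G^+$.

First, $S$ contains at most two new vertices of the bundle for any request $(f,l)$, since otherwise replacing them by $f$ would give a smaller solution. Hence every live request avoiding $S$ is saturated in $\widehat G\setminus S$.

Second, $|S\cap U_y|\le d-1$ for every $y\in Y$. Otherwise $S'=(S\setminus U_y)\cup\anc(y)$ is smaller than $S$. Let $G'=\widehat G\setminus S'$ and $T=V(G')\setminus U_y$. By Observation~\ref{obs:forest}(c), every $T$-request satisfied in $G'$ by vertices of $U_y$ is a live $M$-request avoiding $S$. Lemma~\ref{lem:restore} with $H=\widehat G\setminus S$ shows that $S'$ is a solution for $\widehat G$, a contradiction.

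Now suppose that $G^+\setminus S$ has a $d$-path, and choose such a path $P$ with the fewest unmarked edges. It has an unmarked edge, which lies in an $(M\cup Y)$-segment $P'$ with interior in a branch $C$. Let $\varrho=(f,l)$ be the request of $P'$. If $f\subseteq M$, then $\varrho$ is live and avoids $S$, so Observation~\ref{obs:reroute} with $H=\widehat G\setminus S$ contradicts the choice of $P$.

Otherwise $C$ has a parent $y$ and $f\subseteq M\cup\anc(y)$. The set $W=(S\cap U_y)\cup(V(P)\setminus V(P'))$ has size at most $2d$ and is disjoint from the interior of $P'$. Thus some marked $\varrho$-path has its interior in $U_y\setminus W$. Substituting it for $P'$ again contradicts the choice of $P$.
\end{proof}

\begin{observation}\label{obs:size}
The graph $\widehat G$ has at most $2^{\bigo(d)}|M|(|M|+|Y|)$ edges. If no branch has a neighbor in $M$, then it has at most $2^{\bigo(d)}|Y|$ edges that are not incident with $M$.
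\end{observation}
\begin{proof}
The graph $G[M\cup Y]$ has at most $|M|(|M|+|Y|)+d|Y|$ edges, and the bundles have $\bigo(d^3|M|^2)$ edges. For each $y$, step (ii) handles at most $d^2(d+|M|)$ requests and marks at most $2^{3d}d$ edges for each. If no branch has a neighbor in $M$, then there are no bundles, and step (ii) marks paths only for the at most $d^3$ $\anc(y)$-requests.
\end{proof}

Isolated vertices can be deleted, so our bounds on edges also bound the number of vertices. It remains to find small safe sets.

\section{High Degree Reduction Rule for $d\le7$}\label{sec:degree}

In this section $d\le7$. We reduce the degree of every vertex $v\in M$ to $\bigo(k)$. As in~\cite{Tho,CCS}, the Expansion Lemma is used to find redundant edges at $v$. Here one side of the bipartite graph consists of requests. Let $c=d(d+3)$, and call a branch a \emph{$v$-branch} if it contains a neighbor of $v$.

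\begin{observation}\label{obs:manybranches}
If $\deg(v)\ge(c+1)^{d-1}|M|$, then we can find in polynomial time a closed set $Y$ with at least $c|M\cup Y|$ $v$-branches.
\end{observation}
\begin{proof}
Start with $Y=\emptyset$. As long as there are fewer than $c|M\cup Y|$ $v$-branches, open all of them. Each round multiplies $|M\cup Y|$ by at most $c+1$, and after $i$ rounds the root of every $v$-branch has depth $i+1$. If $d-1$ rounds were completed, no $v$-branch would remain. Then $N(v)\cup\{v\}\subseteq M\cup Y$, so $\deg(v)<(c+1)^{d-1}|M|$, a contradiction.
\end{proof}

Fix such a set $Y$. There are $(d-1)|M\cup Y|$ $(M\cup Y)$-requests $(f,l)$ with $v\in f$. Join each of them to the $v$-branches that satisfy it. Every $v$-branch satisfies $(\{v\},1)$, so Lemma~\ref{lem:expansion} applies with $q=d+3$. We obtain a set $\R'$ of requests and a nonempty set $\C'$ of $v$-branches. Pick any $C_0\in\C'$. Then the following holds.
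\begin{itemize}
\item Every $(M\cup Y)$-request that contains $v$ and is satisfied by a branch of $\C'$ belongs to $\R'$.
\item Every request of $\R'$ has $d+2$ \emph{private} branches in $\C'\setminus\{C_0\}$ that satisfy it, and no branch is private to two requests.
\end{itemize}

\begin{rrule}\label{rule:degree}
Let $d\le7$, let $v\in M$ have degree at least $(c+1)^{d-1}|M|$, and let $C_0$ be as above. Delete all edges between $v$ and $C_0$.
\end{rrule}

\begin{proof}[Proof of Correctness]
Let $G'$ be the resulting graph. Every solution for $G$ is a solution for $G'$. Conversely, let $S$ be a solution for $G'$. Call a request of $\R'$ \emph{broken} if it avoids $S$ and at least three of its private branches meet $S$. An unbroken request of $\R'$ that avoids $S$ has $d$ private branches disjoint from $S$, so it is saturated in $G'\setminus S$. Let $b$ be the number of broken requests.

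Suppose that $b=0$. We show that $S$ is a solution for $G$. If not, choose a $d$-path in $G\setminus S$ with the fewest deleted edges. It contains a deleted edge, which lies in an $(M\cup Y)$-segment with endpoint $v$ and interior in $C_0$. The request of this segment belongs to $\R'$ and avoids $S$. Observation~\ref{obs:reroute} with $H=G'\setminus S$ contradicts the choice of the path.

Suppose that $b\ge1$, so that $v\notin S$. Let $Z$ be the set of vertices other than $v$ that occur in requests of $\R'$. A branch $C\in\C'$ is connected and adjacent to $v$, so for each $z\in N(C)\setminus\{v\}$ it satisfies some request $(\{v,z\},l)$. Hence $N(C)\subseteq Z\cup\{v\}$, and
\[
S^*=\Bigl(S\setminus\bigcup\C'\Bigr)\cup Z\cup\{v\}
\]
is a solution for $G$: each component of $G\setminus S^*$ is a branch of $\C'$ or a subgraph of $G'\setminus S$.

At most one vertex of $Z\setminus S$ occurs in an unbroken request of $\R'$. Indeed, suppose that $z$ and $z'$ both do. Take two private branches $C_1,C_2$ of the request of $z$ and two private branches $C_3,C_4$ of the request of $z'$, all disjoint from $S$. There is a path in $G'\setminus S$ that visits $C_1,z,C_2,v,C_3,z',C_4$ in this order. It has at least $7\ge d$ vertices, which is impossible.

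Each broken request contains at most one vertex of $Z$, so $|Z\setminus S|\le b+1$. The private branches of the broken requests contain at least $3b$ vertices of $S$. Therefore $|S^*|\le|S|-3b+(b+1)+1\le|S|$.
\end{proof}

\section{6-PVC and 7-PVC Kernels with Quadratic Number of Edges}\label{sec:quadratic}

Let $d\le7$. Reduction Rule~\ref{rule:degree} deletes at least one edge and does not change $G\setminus M$. We can therefore apply it exhaustively in polynomial time, keeping $M$ and $\F$ fixed. Afterwards every vertex of $M$ has degree $\bigo(k)$, so $\bigo(k^2)$ edges are incident with $M$.

Let $Y=\bigcup_{u\in N(M)}\anc(u)$. This set is closed and has size $\bigo(k^2)$. None of its branches has a neighbor in $M$, so no request is live, $G^+=G$, and $Y$ is safe. By Observation~\ref{obs:size}, Reduction Rule~\ref{rule:mark} leaves $\bigo(k^2)$ edges. This proves the following theorem.

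\begin{theorem}\label{thm:quadratic}
For $2\le d\le7$, \textsc{$d$-Path Vertex Cover} has a kernel with $\bigo(k^2)$ vertices and edges.
\end{theorem}

\section{$d$-PVC Kernel with $d^{\bigo(d)}k^3$ Edges}\label{sec:cubic}

We now let $d$ be arbitrary and construct a safe set of size $d^{\bigo(d)}k^2$.

\medskip\noindent\textit{Intuition.}
A request satisfied by $k+d$ branches cannot be destroyed by deleting $k$ vertices from the branches, so it can be given a bundle. This is essentially the threshold used in~\cite{CCS}. As there are $\Theta(k^2)$ requests, it leads to a set $Y$ of cubic size.

We show that $\bigo(d)$ branches per request suffice if they are not shared between requests. Suppose that a minimum solution destroys a request between $u$ and $u'$. Then it meets most of the branches reserved for this request. By minimality, a typical such branch has its own undeleted neighbor $z\in M$. If the requests between $u$ and $z$ and between $z$ and $u'$ survive, they connect $u$ to $u'$ by an even longer path. So each destroyed request forces many others to be destroyed, and counting shows that there is none.

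\medskip\noindent\textit{Definitions.}
A closed set $Y$ is \emph{stable} if it has the following two properties.
\begin{enumerate}[(S1)]
\item There are pairwise disjoint sets $\C_\varrho$, one for each live request $\varrho$, such that $\C_\varrho$ consists of $2d+5$ branches satisfying $\varrho$.
\item For every $y\in Y$, each $\anc(y)$-request satisfied by a branch with parent $y$ is satisfied by at least $3d$ branches with parent $y$.
\end{enumerate}

\medskip\noindent\textit{The algorithm.}
Start with $Y=\emptyset$ and repeat the following steps until $Y$ is stable.
\begin{description}
\item[Step 1.] If (S1) fails, find a nonempty set $\R$ of live requests such that fewer than $(2d+5)|\R|$ branches satisfy at least one request of $\R$. Open all these branches.
\item[Step 2.] If (S2) fails for a vertex $y$ and a request $\varrho$, open all branches with parent $y$ that satisfy $\varrho$.
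\end{description}
The set $\R$ exists by Hall's theorem, applied to $2d+5$ copies of each live request, and a maximum matching computation finds it. Each executed step enlarges $Y$, so the algorithm runs in polynomial time.

\begin{lemma}\label{lem:stablesize}
The algorithm returns a stable set $Y$ with $|Y|\le d^{\bigo(d)}|M|^2$.
\end{lemma}
\begin{proof}
For an $M$-request $\varrho$, consider the minimum depth of the root of a branch satisfying $\varrho$. Every new branch lies inside an opened one, so this depth never decreases. It increases whenever all branches satisfying $\varrho$ are opened. Hence $\varrho$ belongs to $\R$ at most $d-1$ times, and Step~1 adds at most $(2d+5)d^2|M|^2$ vertices in total.

All branches with parent $y$ are created when $y$ enters $Y$. Thus Step~2 is executed at most once for each $y$ and each of the at most $d^3$ $\anc(y)$-requests. It therefore adds at most $3d^4$ children of any given vertex, and it never adds a root of $\F$. Assign each vertex of $Y$ to its nearest ancestor added by Step~1. Each such ancestor receives at most $\sum_{i=0}^{d-2}(3d^4)^i=d^{\bigo(d)}$ vertices.
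\end{proof}

The next lemma is the core of the upper bound.

\begin{lemma}\label{lem:key}
If $Y$ is stable, then every minimum solution for $G$ is a solution for $G^+$. In particular, $Y$ is safe.
\end{lemma}
\begin{proof}
Let $S$ be a minimum solution for $G$. Choose an inclusion-wise maximal set of live requests avoiding $S$ such that adding their bundles to $G\setminus S$ gives a $P_d$-free graph, and call this graph $H$. A live request avoiding $S$ is \emph{broken} if it received no bundle. By maximality and Observation~\ref{obs:bundle}(a), no broken request is saturated in $H$. All other live requests avoiding $S$ are saturated by their bundles.

Let $b$ be the number of broken requests and let $Z\subseteq M$ be the set of vertices occurring in them, so that $|Z|\le2b$. By Observation~\ref{obs:bundle}(b), it suffices to prove that $b=0$.

A branch is \emph{hit} if it meets $S$. A vertex $y\in Y$ is \emph{crowded} if it is the parent of at least $2d$ hit branches. Let $\X_1$ be the set of hit branches with a crowded parent, and let $\X_2$ be the set of all other hit branches.

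\begin{claim}\label{cl:crowded}
$|\X_1|\le4b$.
\end{claim}
\begin{claimproof}
Let $S'$ be obtained from $S\setminus\bigcup\X_1$ by adding $Z$ and the sets $\anc(y)$ for all crowded $y$. Let $G'=G\setminus S'$ and $T=V(G')\setminus\bigcup\X_1$. Then $T$ is disjoint from $S$. By Observation~\ref{obs:forest}(c), a $T$-request satisfied by a branch of $\X_1$ is an $M$-request. It is live and avoids $S\cup Z$, so it is not broken, and hence it is saturated in $H$. By Lemma~\ref{lem:restore}, $S'$ is a solution for $G$. There are at most $|\X_1|/(2d)$ crowded vertices, so
\[
|S|\le|S'|\le|S|-|\X_1|+2b+|\X_1|/2,
\]
which gives the claim.
\end{claimproof}

\begin{claim}\label{cl:hall}
There is an injective map $g\colon\X_2\to M\setminus S$ with $g(C)\in N(C)$ for all $C\in\X_2$.
\end{claim}
\begin{claimproof}
Let $\X\subseteq\X_2$ and let $W$ be the set of vertices of $M\setminus S$ with a neighbor in $\bigcup\X$. Let $S'=(S\setminus\bigcup\X)\cup W$, $G'=G\setminus S'$, and $T=V(G')\setminus\bigcup\X$. Again $T$ is disjoint from $S$.

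Consider a $T$-request $(f,l)$ satisfied by a branch $C\in\X$. All neighbors of $C$ in $M$ lie in $S'$, so $C$ has a parent $y$ and $f\subseteq\anc(y)$. By (S2), at least $3d$ branches with parent $y$ satisfy the request. Fewer than $2d$ of them are hit, as $y$ is not crowded. Thus the request is saturated in $G\setminus S$, and so in $H$.

By Lemma~\ref{lem:restore}, $S'$ is a solution for $G$. Since $S$ is minimum, $|W|\ge|\X|$. The claim follows from Hall's theorem.
\end{claimproof}

\begin{claim}\label{cl:detour}
For each broken request $\varrho$, at most $d-1$ branches $C\in\C_\varrho\cap\X_2$ have $g(C)\notin Z$.
\end{claim}
\begin{claimproof}
Let $\varrho=(f,l)$ and fix $u\in f$. Let $C$ be such a branch and let $z=g(C)$. Note that $z\notin f$, because $f\subseteq Z$. Take a $\varrho$-path with interior $c_1,\dots,c_l$ in $C$, listed starting from $u$. Take a shortest path in $G[C\cup\{z\}]$ from $z$ to this interior, and let $c_i$ be its last vertex. Combining it with each of the two parts of the $\varrho$-path that meet at $c_i$ shows that $C$ satisfies requests
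\[
(\{u,z\},l_1)\quad\text{and}\quad\bigl((f\setminus\{u\})\cup\{z\},l_2\bigr),\qquad\text{where }l_1\ge i\text{ and }l_2\ge l-i+1.
\]
Both requests are live and avoid $S$. Neither is broken, since $z\notin Z$. So both have bundles in $H$. Joining one path from each bundle at $z$ gives a path in $H$ that has the vertices of $f$ as endpoints and has $l_1+1+l_2>l$ other vertices.

Different branches give different vertices $z\notin f$, and hence different bundles. The resulting paths are therefore pairwise disjoint outside $f$. If there were $d$ of them, $\varrho$ would be saturated in $H$.
\end{claimproof}

The sets $\C_\varrho$ of the broken requests contain $(2d+5)b$ distinct branches. We count them in four groups.
\begin{itemize}
\item At most $(d-1)b$ are not hit, since broken requests are not saturated in $H$.
\item At most $4b$ belong to $\X_1$, by Claim~\ref{cl:crowded}.
\item At most $2b$ belong to $\X_2$ and are mapped into $Z$, since $g$ is injective.
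\item At most $(d-1)b$ belong to $\X_2$ and are mapped outside $Z$, by Claim~\ref{cl:detour}.
\end{itemize}
Hence $(2d+5)b\le(2d+4)b$, and so $b=0$.
\end{proof}

The threshold $k+d$ gives a safe set that is larger in terms of $k$, but only polynomial in $d$.

\begin{lemma}\label{lem:simple}
A safe closed set of size at most $d^2(k+d)|M|^2$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Start with $Y=\emptyset$. While some live request is satisfied by fewer than $k+d$ branches, open these branches. As in Lemma~\ref{lem:stablesize}, each request is chosen at most $d-1$ times, which gives the size bound. At the end, for every solution $S$ of size at most $k$, each live request avoiding $S$ is saturated in $G\setminus S$. By Observation~\ref{obs:bundle}(b), $Y$ is safe.
\end{proof}

\begin{theorem}\label{thm:cubic}
For every $d\ge2$, \textsc{$d$-Path Vertex Cover} has a kernel with at most
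$\min\{d^{\bigo(d)}k^3,\;2^{\bigo(d)}k^4\}$ vertices and edges.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:stablesize} and~\ref{lem:key} give one safe set, and Lemma~\ref{lem:simple} gives another. Apply Reduction Rule~\ref{rule:mark} with the smaller one and delete isolated vertices. The bound follows from Observation~\ref{obs:size} and $|M|\le dk$.
\end{proof}

\section{Kernelization Lower Bound for $d\ge8$}\label{sec:lower}

We use the method of Dell and van Melkebeek~\cite{DvM} in the following form.

\begin{lemma}[{Dell and Marx~\cite[Lemma 2.1]{DM}}]\label{lem:composition}
Let $L$ be NP-hard, let $\Pi$ be a parameterized problem, and let $\delta>0$. Suppose that a polynomial-time algorithm maps any $t$ instances of $L$, each of size at most $s$, to an instance of $\Pi$ with parameter at most $t^{1/\delta+o(1)}\poly(s)$ that is a YES instance exactly when at least one input is. Then, for every $\varepsilon>0$, $\Pi$ has no kernel of size $\bigo(k^{\delta-\varepsilon})$ unless coNP $\subseteq$ NP/poly.
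\end{lemma}

Fix $d\ge8$ and an integer $D\ge2$. We compose instances of \textsc{CNF-SAT} with $\delta=3D/(D+7)$. In this section, constants and the degrees of polynomials may depend on $d$ and $D$.

\medskip\noindent\textit{Intuition.}
We index $n^3$ formulas by triples $(x,y,w)$. Each pair $(x,y)$ has a block of \emph{ports} and each $w$ has a \emph{center}. A formula is stored in the edges between its block and its center. Only about $n$ vertices are not ports, which keeps the parameter close to $n$.

The intended solution chooses a triple $(x,y,w)$ and deletes the blocks $(x,y')$ with $y'\ne y$. It can then test the remaining block $(x,y)$ against the center $w$. To make these deletions unavoidable, we attach the ports to \emph{hubs} arranged in binary trees, so that sparing a port costs at least one other deletion. Hubs must be shared between different values of $x$, yet a port of an unchosen $x'$ must see at most one undeleted hub. For this we use the convexity idea of Behrend~\cite{Beh}, which also underlies Ruzsa--Szemerédi graphs~\cite{RS} and the Packing Lemma of~\cite{DvM}. The undeleted center then lies on paths with at most seven vertices. Such paths are exactly what the proof in Section~\ref{sec:degree} could exclude.

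\medskip\noindent\textit{Definitions.}
We are given $t$ formulas of size at most $s$. By renaming variables and repeating clauses, we may assume that all use the same set of $s$ variables and have exactly $s$ clauses. Let $\Gamma$ be the graph whose vertices are the $h=2s^2$ pairs consisting of an index in $[s]$ and a literal. Two distinct pairs are adjacent if they have the same index or complementary literals. For a formula $\varphi$, let $U(\varphi)$ be the set of pairs whose literal occurs in the clause with the given index. Independent sets of $\Gamma$ have size at most $s$, and $\varphi$ is satisfiable if and only if $U(\varphi)$ contains one of size $s$.

Let $p\ge2$ be the smallest power of two with $p^{3D^2}\ge t$. Put
\[
B=\{0,\dots,p-1\}^D,\qquad q=|B|=p^D,\qquad I=B^D,\qquad n=|I|=q^D.
\]
Then $t\le n^3$ and $n=\bigo(t^{1/3})$. Repeating formulas if needed, we index them as $\varphi_{x,y,w}$ with $x,y,w\in I$. The elements of $B$ are integer vectors, which we call \emph{digits}. We also write each digit as a string of $\log_2q$ bits, and each $y=(y_1,\dots,y_D)\in I$ as the concatenation of its digits, a string of $\ell=D\log_2q$ bits.

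Let $c=h+3d$. A \emph{type} is a triple $\tau=(a,i,\alpha)\in[D]\times\{0,\dots,\ell\}\times[c]$. There are $R=D(\ell+1)c$ types, and we number them by distinct integers $\lambda_\tau\in[R]$. For $r\in[D]$ and $\beta,\gamma\in B$, define
\[
\psi_{\tau,r}(\beta,\gamma)=
\begin{cases}
(\beta,\gamma) & \text{if } r=a,\\
(\beta+\lambda_\tau\gamma,\ \|\gamma\|^2) & \text{if } r\ne a\text{ and } r\log_2q\le i,\\
(\beta,\ \text{the first }\max\{0,\,i-(r-1)\log_2q\}\text{ bits of }\gamma) & \text{otherwise},
\end{cases}
\]
where $\|\cdot\|$ is the Euclidean norm. The \emph{hubs} are the distinct tuples of the form
\[
\hub_\tau(x,y)=\bigl(\tau;\ \psi_{\tau,1}(x_1,y_1),\dots,\psi_{\tau,D}(x_D,y_D)\bigr),\qquad x,y\in I.
\]
The \emph{$r$-th entry} of this hub is $\psi_{\tau,r}(x_r,y_r)$. A hub \emph{belongs to} $x$ if it equals $\hub_\tau(x,y)$ for some $\tau$ and $y$. It may belong to many $x$.

\begin{lemma}\label{lem:hubs}
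The hubs have the following properties.
\begin{enumerate}[(a)]
\item For $\tau=(a,i,\alpha)$, we have $\hub_\tau(x,y)=\hub_\tau(x,y')$ if and only if $y_a=y'_a$ and the first $i$ bits of $y$ and $y'$ agree.
\item If $x'\ne x$, then for every $y$ at most one of the $R$ hubs $\hub_\tau(x',y)$ belongs to $x$.
\item There are at most $nq^4\poly(R)$ hubs.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For fixed $\beta$, the first two lines of the definition of $\psi_{\tau,r}$ are injective in $\gamma$. The third line records exactly the bits of $y_r$ that are among the first $i$ bits of $y$.

(b) Suppose that $\hub_\tau(x',y)=\hub_\tau(x,u)$ and $\hub_{\tau'}(x',y)=\hub_{\tau'}(x,u')$ with $\tau\ne\tau'$. Fix $r$ and let $\Delta=x'_r-x_r$. If $\psi_{\tau,r}$ or $\psi_{\tau',r}$ is given by the first or third line, then $\Delta=0$. Otherwise $\lambda_\tau u_r=\lambda_\tau y_r+\Delta$ and $\|u_r\|=\|y_r\|$. Taking squared norms gives
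\[
\|\Delta\|^2=-2\lambda_\tau\langle y_r,\Delta\rangle,\qquad\text{and likewise}\qquad\|\Delta\|^2=-2\lambda_{\tau'}\langle y_r,\Delta\rangle.
\]
As $\lambda_\tau\ne\lambda_{\tau'}$, we get $\langle y_r,\Delta\rangle=0$ and again $\Delta=0$. This holds for all $r$, so $x'=x$.

(c) Fix a type. An entry given by the second line takes at most $((R+1)p)^D\cdot Dp^2=D(R+1)^Dp^2q$ values. Every other entry takes at most $q$ values, except for entry $a$ and at most one more entry, which take at most $q^2$. So the type has at most $q^2\bigl(D(R+1)^Dp^2q\bigr)^D=D^D(R+1)^{D^2}q^4n$ hubs.
\end{proof}

\medskip\noindent\textit{The construction.}
The graph $G$ has a \emph{port} $e(x,y,j)$ for all $x,y\in I$ and $j\in V(\Gamma)$. It also has the following \emph{controlled} vertices.
\begin{itemize}
\item All hubs. The port $e(x,y,j)$ is adjacent to $\hub_\tau(x,y)$ for every type $\tau$.
\item For each $(x,a,\gamma)\in I\times[D]\times B$, a set of $d$ \emph{guards}. They are adjacent to all ports $e(x,y,j)$ with $y_a=\gamma$.
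\item For each $x\in I$ and $j\in V(\Gamma)$, a \emph{reader} $z(x,j)$. It is adjacent to $e(x,y,j)$ for all $y$, and to $z(x,j')$ for all neighbors $j'$ of $j$ in $\Gamma$.
\item For each $w\in I$, a \emph{center} $v(w)$. It is adjacent to $e(x,y,j)$ if and only if $j\notin U(\varphi_{x,y,w})$.
\end{itemize}
Let $N$ be the number of controlled vertices and let $\Lambda=N+nh+1$. For each \emph{label} $(r,\beta,\gamma,\omega)\in[D]\times B^3$ we add $\Lambda$ \emph{selectors}. Each of them is adjacent to
\begin{itemize}
\item the selectors with the same $r$ and a different label,
\item the centers $v(w)$ with $w_r\ne\omega$ and the readers $z(x,j)$ with $x_r\ne\beta$,
\item the guards of $(x,a,\gamma')$ whenever $x_r\ne\beta$ or $(a,\gamma')=(r,\gamma)$,
\item every hub of a type $\tau=(a,i,\alpha)$ whose $r$-th entry is not in $\{\psi_{\tau,r}(\beta,\gamma')\mid\gamma'\in B\}$, or for which $a=r$ and the $r$-th entry is $(\beta,\gamma)$.
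\end{itemize}
Finally, we attach to each selector and each guard a pendant path with $d-2$ new vertices, and to each reader a pendant path with $d-3$ new vertices. We call these paths \emph{tails}.

The \emph{group} $\G(x,a,\gamma)$ consists of the guards of $(x,a,\gamma)$ and the hubs $\hub_{(a,i,\alpha)}(x,y')$ over all $i$, $\alpha$, and $y'$ with $y'_a=\gamma$. By Lemma~\ref{lem:hubs}(a), the groups with the same $x$ are pairwise disjoint, and the size of a group does not depend on $x$ or $\gamma$. Hence the set
\[
\A(x,y)=\bigcup_{a\in[D]}\ \bigcup_{\gamma\ne y_a}\G(x,a,\gamma)
\]
has the same size $A$ for all $x$ and $y$. We set
\[
k=D(q^3-1)\Lambda+(N-A-s-1)+(n-1)h.
\]
We say that a triple $(x,y,w)$ \emph{chooses} the selectors with labels $(r,x_r,y_r,w_r)$, $r\in[D]$.

\begin{observation}\label{obs:allowed}
Take at least one selector of each label chosen by $(x,y,w)$. The controlled vertices adjacent to none of them are exactly $v(w)$, the $h$ readers $z(x,j)$, and the vertices of $\A(x,y)$.
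\end{observation}
\begin{proof}
For centers, readers, and guards this is immediate. A hub of type $\tau=(a,i,\alpha)$ has no such neighbor if and only if, for each $r$, its $r$-th entry is $\psi_{\tau,r}(x_r,y'_r)$ for some digit $y'_r$, with $y'_a\ne y_a$. This says that it equals $\hub_\tau(x,y')$ for some $y'$ with $y'_a\ne y_a$.
\end{proof}

\begin{lemma}\label{lem:complete}
If some $\varphi_{x,y,w}$ is satisfiable, then $G$ has a solution of size $k$.
\end{lemma}
\begin{proof}
Let $X\subseteq U(\varphi_{x,y,w})$ be an independent set of $\Gamma$ of size $s$. Let $S$ consist of
\begin{itemize}
\item the selectors not chosen by $(x,y,w)$,
\item all controlled vertices except $v(w)$, the vertices of $\A(x,y)$, and the readers $z(x,j)$ with $j\in X$,
\item the ports $e(x,y',j)$ with $y'\ne y$.
\end{itemize}
Then $|S|=k$. We go through the components of $G\setminus S$.

The tail of a deleted vertex is a component with fewer than $d$ vertices. A remaining selector or guard has no remaining neighbor outside its tail, so its component has $d-1$ vertices.

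The hubs and guards adjacent to a port $e(x,y,j)$ lie in the groups $\G(x,a,y_a)$ and are deleted. If $j\in X$, this port is not adjacent to $v(w)$ either. As $X$ is independent, the component of $z(x,j)$ consists of this reader, its tail, and $e(x,y,j)$. It has $d-1$ vertices.

What is left consists of $v(w)$, the hubs of $\A(x,y)$, the ports $e(x,y,j)$ with $j\notin X$, and the ports whose first index is not $x$. By Lemma~\ref{lem:hubs}(b) and the previous paragraph, each of these ports is adjacent to at most one remaining hub. Removing $v(w)$ from this part therefore leaves a disjoint union of stars and isolated vertices. So every path in it has at most $3+1+3=7<d$ vertices.
\end{proof}

\begin{lemma}\label{lem:sound}
If $G$ has a solution of size at most $k$, then some $\varphi_{x,y,w}$ is satisfiable.
\end{lemma}
\begin{proof}
Let $S$ be such a solution. A tail vertex in $S$ can be replaced by the vertex to which the tail is attached, so we may assume that $S$ contains no tail vertex. Consequently, if a selector or a guard is not in $S$, then all its neighbors outside its tail are in $S$.

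For each $r$, the selectors outside $S$ whose label starts with $r$ must all have the same label. Thus $S$ contains at least $(q^3-1)\Lambda$ selectors for each $r$. Since $k<D(q^3-1)\Lambda+\Lambda$, for each $r$ at least one selector is outside $S$. The labels of these selectors are those chosen by some triple $(x,y,w)$. By Observation~\ref{obs:allowed}, $S$ contains the $N-A-h-1$ controlled vertices other than $v(w)$, the readers $z(x,j)$, and the vertices of $\A(x,y)$. Apart from these vertices and the selectors, $S$ has at most $(n-1)h+h-s$ vertices.

\begin{claim}\label{cl:pay}
Among the vertices of $\A(x,y)$ and the ports $e(x,y',j)$ with $y'\ne y$, at least $(n-1)h$ belong to $S$.
\end{claim}
\begin{claimproof}
Fix $a\in[D]$ and a digit $\gamma\ne y_a$. Let $J$ be the set of ports $e(x,y',j)\notin S$ with $y'_a=\gamma$. We show that $|S\cap\G(x,a,\gamma)|\ge|J|$. This suffices: there are $(n-1)h$ ports in the claim, each of them that is outside $S$ lies in at least one such set $J$, and the groups are disjoint.

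If $J$ is nonempty, then all $d$ guards of the group are in $S$. We may thus assume that $|J|>d$. A bit string $\pi$ is \emph{loaded} if at least $d$ ports $e(x,y',j)\in J$ have $\pi$ as a prefix of $y'$. The empty string is loaded. By Lemma~\ref{lem:hubs}(a), the ports witnessing that $\pi$ is loaded have $c$ common neighbors in the group, one hub of each type $(a,|\pi|,\alpha)$, and different strings give different hubs. Fewer than $d$ of these $c$ hubs are outside $S$, as otherwise $G\setminus S$ would contain $K_{d,d}$. So $S$ contains more than $c-d=h+2d$ hubs of the group for each loaded string.

Assign each port $e(x,y',j)\in J$ to the longest loaded prefix of $y'$. A string of length $\ell$ receives at most $h$ ports. A shorter string receives at most $d-1$ ports from each of its two one-bit extensions. Hence $|J|$ is at most $h+2d$ times the number of loaded strings.
\end{claimproof}

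It follows that $S$ contains at most $h-s$ vertices among $v(w)$, the readers $z(x,j)$, and the ports $e(x,y,j)$. Let $X$ be the set of those $j$ for which neither $z(x,j)$ nor $e(x,y,j)$ is in $S$. Then $|X|\ge s$, and $|X|\ge s+1$ if $v(w)\in S$.

Two adjacent readers and their tails form a path with $2(d-2)\ge d$ vertices, so $X$ is independent in $\Gamma$. Therefore $|X|=s$ and $v(w)\notin S$. If some $j\in X$ were outside $U(\varphi_{x,y,w})$, then $v(w)$, $e(x,y,j)$, $z(x,j)$, and the tail of $z(x,j)$ would form a $d$-path in $G\setminus S$. Hence $X\subseteq U(\varphi_{x,y,w})$, and the formula is satisfiable.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $d\ge8$ and $\varepsilon>0$. Unless coNP $\subseteq$ NP/poly, \textsc{$d$-Path Vertex Cover} has no kernel with $\bigo(k^{3-\varepsilon})$ edges.
\end{theorem}
\begin{proof}
The instance $(G,k)$ is constructed in polynomial time. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, it is a YES instance exactly when some input formula is satisfiable. By Lemma~\ref{lem:hubs}(c), $\Lambda\le nq^4\poly(s,\log n)$. Hence
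\[
k\le Dq^3\Lambda\le n^{1+7/D}\poly(s,\log n)\le t^{(D+7)/(3D)+o(1)}\poly(s).
\]
A kernel with $\bigo(k^{3-\varepsilon})$ edges can be encoded in $\bigo(k^{3-\varepsilon}\log k)$ bits, after deleting isolated vertices and capping the parameter at the number of vertices. Choose $D$ so that $3D/(D+7)>3-\varepsilon$ and apply Lemma~\ref{lem:composition}.
\end{proof}

\begin{corollary}\label{cor:vertices}
Let $d\ge8$ and $\varepsilon>0$. Unless coNP $\subseteq$ NP/poly, $d$-PVC has no kernel with $\bigo(k^{3/2-\varepsilon})$ vertices, and no kernel with $\bigo(k^{2-\varepsilon})$ vertices and output parameter $\bigo(k)$.
\end{corollary}
\begin{proof}
A graph with $m$ vertices has at most $m^2$ edges, which gives the first part. For the second, a $P_d$-free graph with $m$ vertices has at most $dm$ edges, as in Observation~\ref{obs:forest}(a). So a YES instance with $m$ vertices and parameter $k'$ has at most $(k'+d)m$ edges, and any output with more edges can be replaced by a trivial NO instance. Now apply Theorem~\ref{thm:lower}.
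\end{proof}

\section{Conclusion}

Assuming coNP $\not\subseteq$ NP/poly, the optimal exponent of $k$ in the number of edges of a kernel for $d$-PVC is $2$ for $2\le d\le7$ and $3$ for all $d\ge8$.

Theorem~\ref{thm:cubic} gives either the optimal exponent or a single-exponential dependence on $d$, but not both at once. Is there a kernel with $2^{\bigo(d)}k^3$ edges? In our proof, the factor $d^{\bigo(d)}$ comes only from enforcing (S2).

The number of vertices is less well understood. Corollary~\ref{cor:vertices} excludes a linear number of vertices for $d\ge8$, but leaves a gap to our cubic bound. For $4\le d\le7$, the existence of a kernel with $\bigo(k)$ vertices, asked about in~\cite{CCS} for $d=4$, remains open.

\end{document}
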